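# Macroscopic Zeno effect at strong dissipation: a sharp criterion and alternating stability of stationary flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary flows in a defocusing nonlinear waveguide with a single-humped dissipative defect of fixed shape $f$ and strength $\Gamma$. We prove that the current vanishes as $\Gamma\to\infty$ exactly when $f$ has compact support or $f(x+d)/f(x)\to0$ for every $d>0$. For such defects flows exist at every $\Gamma$, and we find the law by which the current decays. For exponential tails the current stays away from zero, and for heavy tails it tends to the sonic value. We also solve the linear stability problem in the Zeno regime. Each flow has at most one unstable eigenvalue, which we compute to leading order. Symmetric and antisymmetric flows exchange stability infinitely many times as $\Gamma$ grows.

---

A quantum system that is observed often enough stops evolving [1], and a very strong absorber reflects the wave it is meant to absorb [2]. The mean-field counterpart, the *macroscopic Zeno effect* (MZE), was formulated for nonlinear waveguides by Zezyulin, Konotop, Barontini and Ott [3], following work on dissipative defects in condensates [4]. For one compactly supported defect they computed symmetric and antisymmetric flows whose current first grows and then falls with the loss strength. The computed flows were stable on the falling part, while changing the width of the defect made the two classes exchange stability. They also conjectured that fast decay of the defect favors the MZE. A nonmonotonic loss rate was later measured [5] and found numerically in two dimensions [6].

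Further analytical progress has concerned point defects [7–10]. For a $\delta$-shaped loss the flows are explicit, and the Zeno current is proportional to $1/\Gamma$ [7,8]. Stability was proved for the flows of constant density and checked numerically for the others [8]. For defects of finite width, apart from isolated exact solutions [3,4], we know of no proof of existence, of the MZE, or of stability. Here we prove all three for a general class of shapes, and we establish the conjecture of [3] as a necessary and sufficient condition. We also show that the stability seen in [3] does not persist as the loss grows.

The waveguide is described by

$$i\Psi_t=-\Psi_{xx}+g|\Psi|^2\Psi-i\gamma(x)\Psi,\qquad g>0, \tag{1}$$

with background amplitude $\rho_\infty$. By scaling we set $g=\rho_\infty=1$. The dissipation is $\gamma=\Gamma f$, where $f\ge0$ is even, integrable, nonincreasing for $x\ge0$, and continuous at $0$ with $f(0)=1$. We write $\eta(x)=\int_x^\infty\gamma$.

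Call $f$ *steep* if it has compact support or if $f(x+d)/f(x)\to0$ as $x\to\infty$ for every $d>0$. The Gaussian and the profile $(1-x^2/\ell^2)_+^2$ of [3] are steep. Every steep profile satisfies

$$f(x+s)\le Ce^{-4s}f(x),\qquad x,s\ge0. \tag{2}$$

Positive constants $C,c$ are independent of $\Gamma$ and of the flow. The symbol $o(1)$ refers to $\Gamma\to\infty$ and is uniform over all flows.

Stationary states $\Psi=e^{-i\mu t}\psi(x)$ obey

$$\psi''=(n-\mu-i\gamma)\psi,\qquad n=|\psi|^2. \tag{3}$$

We take $\psi$ even (symmetric) or odd (antisymmetric) and work on $x\ge0$. The inward current $J=-\operatorname{Im}\bar\psi\psi'$ and the momentum flux $H=|\psi'|^2+\mu n-n^2/2$ satisfy

$$J'=\gamma n,\quad H'=2\gamma J,\quad n''=2H-4\mu n+3n^2,\quad n'^2=2n^3-4\mu n^2+4Hn-4J^2. \tag{4}$$

Since $J(0)=0$, both $J$ and $H$ are nondecreasing. A *flow* is a solution with $n\to1$ and $J\to j\le1/\sqrt2$ at infinity. The upper bound is the sonic current $j^{max}_\infty$ of [3]. Letting $x\to\infty$ in (4) gives

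$$\mu=1+j^2,\qquad H_\infty=\tfrac12+2j^2. \tag{5}$$

We have $n'(0)=0$ and $n''=2|\psi'|^2+2n(n-\mu)$. Hence a density that exceeds $\mu$ somewhere becomes convex and grows without bound. For flows it follows that

$$n\le\mu\le\tfrac32,\qquad |\psi'|^2\le H\le\tfrac32,\qquad n'^2=2(1-n)^2(n-2j^2)+O(\eta). \tag{6}$$

Let $n_-(H)$ be the smaller root of $3n^2-4\mu n+2H$. Then $n_-(H_\infty)=(1+4j^2)/3$.

First we show that flows exist. The following lemma excludes repeated density dips far from the defect.

**Lemma 1.** *Let a bounded solution have $J\to j$, satisfy (5), and have $1-2j^2\ge b>0$. Suppose $\eta(x)\le\epsilon e^{-4(x-X)}$ for $x\ge X$, with $\epsilon$ small depending on $b$. If $n$ has a local maximum at $x'>X$, then $|1-n(x)|\le C_b\sqrt\epsilon\,e^{-2(x-X)}$ on $[X,x']$.*

*Proof.* The bounds (6) hold for such a solution. Since $n''(x')\le0$, we have $n(x')\ge n_-(H(x'))\ge2j^2+b/4$. So (6) gives $|1-n(x')|\le C_b\sqrt{\eta(x')}$. It also gives $|n'|\le\sqrt2\,|1-n|+C\sqrt\eta$ everywhere. Apply Gronwall's inequality backward from $x'$ and use $\sqrt2<2$. ∎

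**Theorem 1.** *If $f=O(e^{-4x})$, in particular if $f$ is steep, then a symmetric and an antisymmetric flow exist for every $\Gamma>0$. Every flow has $0<j\le\frac32\Gamma\int_0^\infty f$.*

*Proof.* The bound follows from $j=\int_0^\infty\gamma n$. For existence, solve (3) with $(\psi,\psi')(0)=(A,0)$, or $(0,A)$ in the odd case. Let $(\mu,A)$ range over the rectangle $[1,\frac32]\times[A_0,\frac32]$.

Let $x_*\le\infty$ be the first point where $n=3$. Either $x_*=\infty$ and $n\le\mu$, or $n$ crosses $3$ transversally. Thus the escape set $S=\{x_*<\infty\}$ is relatively open, and $J_*=\int_0^{x_*}\gamma n$ is continuous by dominated convergence.

The side $A=\frac32$ lies in $S$. Indeed, $n(0)>\mu$ in the even case, and $n''\ge2A^2-4\mu^2/3>0$ in the odd case. While $n\le1$ we have $H\ge|\psi'|^2+n/2$, and so $H'\le\sqrt2\gamma H$. For small $A_0$, therefore, $n$ never reaches $1$ on the side $A=A_0$.

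The Poincaré–Miranda theorem gives a common zero of $\mu-1-\min(J_*^2,\frac12)$ and the signed distance to $\partial S$. The corresponding solution is bounded and is a limit of escaping solutions. Let $j$ and $H_\infty$ be its limits, and put

$$P(n)=2n^3-4\mu n^2+4H_\infty n-4j^2.$$

Far translates of $n$ converge along a subsequence to a bounded solution of $n'^2=P(n)$, $n''=P'(n)/2$. At the supremum of this solution, $P=0$ and $P'\le0$. So $P$ has real roots $n_1\le n_2\le n_3$, and the supremum is $n_2$.

Suppose $n_2<n_3$. Choose $n_*<3$ with $n_*>n_2$ and $P(n_*)<0$. At some distant point our solution has $n<n_*$, and so do all nearby solutions. Beyond that point their $J$ and $H$ stay close to $j$ and $H_\infty$ as long as $n\le3$. By the last identity in (4) they cannot reach $n_*$. Hence none of them escapes, which is a contradiction.

Thus $n_2=n_3\ge2\mu/3$. The double-root condition reads $j^2=n_2^2(\mu-n_2)\le4\mu^3/27\le\frac12$. Therefore $\mu=1+j^2$. The function $n^2(\mu-n)$ is strictly decreasing for $n\ge2\mu/3$ and equals $j^2$ at $n=1$. So $n_2=1$, and (5) holds.

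It remains to show that $n\to1$. If $j^2=\frac12$, then $n''=3(n-1)^2+O(\eta)$ with $n'$ bounded, so $n-1\in L^2$ and $n\to1$. If $j^2<\frac12$ and $n$ has arbitrarily distant local maxima, Lemma 1 applies. Otherwise $n$ is eventually monotone and tends to the double root of $P$. ∎

The decay hypothesis entered only in the last paragraph. For every integrable $f$ we obtain a bounded solution obeying (5), although it may contain an infinite train of density dips.

We now turn to the dependence of $j$ on $\Gamma$ for steep defects. The relevant linear problem is

$$u''=-i\gamma u.$$

Let $u_N$ and $u_D$ be its solutions with data $(1,0)$ and $(0,1)$ at $x=0$. For either of them,

$$\bar uu'(x)=\int_0^x\big(|u'|^2-i\gamma|u|^2\big). \tag{7}$$

So $u,u'\ne0$ for $x>0$, and $|u|$ increases. At infinity $u\simeq u'(\infty)(x-\alpha)$, where $\alpha$ is the complex scattering length. By (7),

$$\sigma:=-\operatorname{Im}\alpha=|u'(\infty)|^{-2}\int_0^\infty\gamma|u|^2.$$

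A strong steep defect acts as a wall at $y=\sup\{x:\gamma(x)\ge1\}$. Steepness lets us choose $d=d(\Gamma)\to0$ so slowly that, with $x_-=y-d$ and $x_+=y+2d$,

$$\gamma(x_-)\to\infty,\qquad\gamma(x_+)\le d^4\gamma(y+d)\le d^4. \tag{8}$$

**Lemma 2.** *Let $U=\operatorname{diag}(u,\bar u)$, with $u=u_N$ or $u_D$. Let the $2\times2$ matrix $Y$ solve $Y''=[\operatorname{diag}(-i\gamma,i\gamma)+Q(x)]Y$ with the same data as $U$ at $0$. Then, uniformly for $Q$ in a bounded subset of $L^\infty$,*

$$Y=U(I+o(1))\ \text{ on }[0,x_+],\qquad Y'(x_+)=U'(x_+)(I+o(1)),\qquad u(x_+)/u'(x_+)\to0.$$

*Proof.* Put $\mathcal E[w]=\int_0^{x_+}(|w'|^2+\gamma|w|^2)$. For large $\Gamma$, each $t\le x_-$ lies in an interval of length $\gamma(t)^{-1/2}$ on which $\gamma\ge\gamma(t)/2$. Take it to the left of $t$, unless $t$ is in a fixed neighborhood of $0$ where $f\ge\frac12$. The Sobolev inequality on this interval, and Cauchy–Schwarz on $[x_-,x_+]$, give

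$$|w(t)|^2\le h(t)\,\mathcal E[w],\qquad h(t)=8\gamma(\min(t,x_-))^{-1/2}+6d\,\mathbf 1_{t>x_-}.$$

By (2) and (8), $\sup h\to0$ and $\int_0^{x_+}h\to0$.

For $0<t<x\le x_+$, define

$$G(r)=u(\min(r,t))\,u(\max(r,t))\int_{\max(r,t)}^xu^{-2}\qquad(r\le x),$$

and $G=0$ for $r>x$. It solves $-G''-i\gamma G=\delta_t$ on $(0,x)$. Multiplying by $\bar G$ and integrating gives $\mathcal E[G]\le\sqrt2|G(t)|$. Therefore

$$|u(t)|^2\Big|\int_t^xu^{-2}\Big|=|G(t)|\le\sqrt2\,h(t).$$

The matrix $V=U^{-1}Y$ satisfies

$$V(x)=I+\int_0^x\Big(\int_t^xU^{-2}\Big)(UQUV)(t)\,dt.$$

Since $U/|u|$ is unitary, Gronwall's inequality gives $V=I+O(\int h)$. Next,

$$Y'=U'\Big[V+(UU')^{-1}\int_0^xUQUV\Big].$$

By (7), $|uu'|(x_+)\ge\mathcal E[u]/\sqrt2$. So at $x_+$ the last term is $O(\int h)$, and $|u/u'|\le\sqrt2\,h(x_+)$. ∎

Beyond $x_+$, (2) and (8) give $\gamma\le Cd^4e^{-4\xi}$, where $\xi=x-x_+$. Integrating the linear equation, we obtain

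$$|u|\le C(1+\xi)|u'(x_+)|,\qquad u'(\infty)=u'(x_+)(1+o(1)). \tag{9}$$

**Theorem 2.** *Let $f$ be steep. Every flow satisfies*

$$j=\big(\tfrac12+o(1)\big)\sigma\to0, \tag{10}$$

*where $\sigma$ is computed for the parity of the flow. After a choice of constant phase, $\phi=\psi e^{ij\xi}$ tends to $\tanh(\xi/\sqrt2)$ locally uniformly on $\xi\ge0$, and $|\phi-1|\le Ce^{-c\xi}$ there.*

*Proof.* Normalize $u'(x_+)=1$. Lemma 2 with $Q=(n-\mu)I$ gives $\psi=\beta u(1+o(1))$ on $[0,x_+]$ and $\psi'(x_+)=\beta(1+o(1))$ for a constant $\beta$. By (6), $\beta$ is bounded, so $\psi(x_+)\to0$. Then $j\le|\psi\psi'|(x_+)+\frac32\eta(x_+)\to0$. Also $H(x_+)=H_\infty+o(1)\to\frac12$, so $|\beta|^2\to\frac12$.

On $[y,x_+]$ we have $|u'-1|\le2d|u(x_+)|\to0$. Hence

$$\int_0^{x_+}\gamma|u|^2\ge\gamma(y+d)\int_y^{y+d}|u|^2\ge cd^3\gamma(y+d).$$

The integrals of $\gamma|u|^2$ and $\gamma n$ over $x>x_+$ are at most $Cd^4\gamma(y+d)$, so they are relatively negligible. This proves (10).

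Choose the phase so that $\psi'(x_+)>0$. Continuous dependence on the data gives local $C^1$ convergence to $\tanh(\xi/\sqrt2)$. Since $n(x_+)\to0$, Lemma 1 excludes local maxima of $n$ beyond $x_+$. Thus $n$ increases to $1$ for $\xi\ge1$, and there (6) gives $n'\ge c(1-n)-C\sqrt\eta$.

It follows that $1-n\le Ce^{-c\xi}$ and $(\arg\psi)'=-J/n=-j+O(e^{-c\xi})$ for $\xi\ge1$. A further phase change of size $o(1)$ makes $\phi(\infty)=1$. ∎

The current is thus positive and tends to zero both as $\Gamma\to0$ and as $\Gamma\to\infty$. This proves the MZE for every steep defect.

The law (10) is easy to evaluate. Suppose $f$ vanishes beyond $\ell$ and $f\sim f_0(\ell-x)^m$ as $x\uparrow\ell$, with $m\ge0$. Put $r=1/(m+2)$ and $x=\ell-(f_0\Gamma)^{-r}s$. Normalize the rescaled $u$ to have unit Cauchy data at $s=0$. Any limit of it solves $u_{ss}=-is^mu$ on $s>0$, and is bounded there because $|u|$ is monotone. So it is a multiple of $\sqrt s\,K_r(2re^{-i\pi/4}s^{1/(2r)})$. Expanding at $s=0$ gives

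$$j\sim\frac{\Gamma_E(1+r)}{2\,\Gamma_E(1-r)}\,r^{-2r}\sin\frac{\pi r}2\;(f_0\Gamma)^{-1/(m+2)},$$

where $\Gamma_E$ is Euler's gamma function. For the profile of [3] this is $j\simeq0.20\,\ell^{1/2}\Gamma^{-1/4}$.

For $f=e^{-x^2/\ell^2}$, choose $x_0$ with $\gamma(x_0)=\kappa^2$ and $\kappa=2x_0/\ell^2$, and put $x=x_0+s/\kappa$. Then $\gamma/\kappa^2$ tends to $e^{-s}$ and is dominated by it. The same argument selects $K_0(2e^{-i\pi/4}e^{-s/2})$. This gives $\sigma\sim\pi/(2\kappa)$ and

$$j\sim\frac{\pi\ell}{8\sqrt{\ln\Gamma}}.$$

We come now to stability. Substituting $\Psi=e^{-i\mu t}(\psi+ae^{\lambda t}+\bar be^{\bar\lambda t})$ into (1) and linearizing gives

$$a''=(2n-\mu-i\gamma-i\lambda)a+\psi^2b,\qquad b''=(2n-\mu+i\gamma+i\lambda)b+\bar\psi^2a. \tag{11}$$

As in [3], a flow is *unstable* if (11) has a nonzero $L^2(\mathbb R)$ solution with $\lambda_r=\operatorname{Re}\lambda>0$. Otherwise it is *stable*.

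The answer depends on the single complex number

$$\Omega=u_N'(\infty)\,u_D'(\infty),$$

whose inverse measures tunneling through the defect. To find its phase, consider $u''=zfu$ for complex $z$. By (2), $\Omega$ is entire in $z$. Estimating separately on $x<\ln|z|$ and $x>\ln|z|$ gives $\ln|\Omega|\le C|z|^{1/2}\ln|z|$ for large $|z|$.

Near $z=0$ we have $\Omega\simeq z\int_0^\infty f$. The other zeros are the simple zeros $z=-z_k$, where the $z_k>0$ are the nonzero eigenvalues of $-w''=z_kfw$ on $\mathbb R$ with $w'(\pm\infty)=0$. Hadamard's factorization at $z=-i\Gamma$ yields

$$\Omega=-i\eta(0)\prod_k\Big(1-\frac{i\Gamma}{z_k}\Big)=|\Omega|\,e^{-i(\pi/2+\Theta)},\qquad\Theta(\Gamma)=\sum_k\arctan\frac\Gamma{z_k}. \tag{12}$$

The phase $\Theta$ is continuous and strictly increasing. For bounded, exponentially decaying $f$, Weyl's law states that $\#\{z_k<z\}\sim\pi^{-1}\sqrt z\int_{\mathbb R}\sqrt f$ [11]. We have $\int_0^\infty\arctan t^{-2}\,dt=\frac12\int_0^\infty\ln(1+t^{-4})\,dt=\pi/\sqrt2$. Therefore

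$$\Theta\sim\ln|\Omega|\sim\frac1{\sqrt2}\int_{\mathbb R}\sqrt{\gamma}\,dx\to\infty. \tag{13}$$

**Theorem 3.** *Let $f$ be steep, fix $\epsilon>0$, and let $\Gamma$ be sufficiently large. Each flow has at most one unstable eigenvalue. It is real, and its eigenfunction has parity opposite to that of the flow.*

*If $\sin\Theta\ge\epsilon$, every antisymmetric flow is stable and every symmetric flow is unstable. If $\sin\Theta\le-\epsilon$, the roles are exchanged. In both cases the unstable eigenvalue is*

$$\lambda=(1+o(1))\frac{|\sin\Theta|}{\sqrt2\,|\Omega|}. \tag{14}$$

*In particular, each class loses and regains stability infinitely often as $\Gamma\to\infty$.*

*Proof.* The coefficients of (11) are even, so we may take $(a,b)$ even or odd. We label these sectors $s=N,D$. Each sector is invariant under $(a,b,\lambda)\mapsto(\bar b,\bar a,\bar\lambda)$.

With $a=e^{-ij\xi}\tilde a$ and $b=e^{ij\xi}\tilde b$, the first equation of (11) becomes

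$$\tilde a''=2ij\tilde a'+(2n-1-i\gamma-i\lambda)\tilde a+\phi^2\tilde b,$$

and the second transforms similarly. By Theorem 2 the coefficients tend to constants exponentially, uniformly in $\Gamma$. The spatial exponents $\nu$ of the constant system satisfy

$$\nu^4-2\nu^2+(\lambda-2j\nu)^2=0. \tag{15}$$

For $\lambda_r>0$ no root is imaginary. At $j=0$ the polynomial factors as

$$(\nu^2+\zeta\nu+\lambda)(\nu^2-\zeta\nu+\lambda),\qquad\zeta=\sqrt{2+2\lambda}.$$

For $\lambda_r>0$ the two roots with negative real part are the roots $\nu_1,\nu_2$ of the first factor. This is clear for $\lambda>0$ and follows in general by continuity.

*Step 1: large eigenvalues.* From (11),

$$(\operatorname{Im}\bar aa'-\operatorname{Im}\bar bb')'=-(\gamma+\lambda_r)(|a|^2+|b|^2)+2\operatorname{Im}(\psi^2\bar ab).$$

Integrating gives $\lambda_r\le\frac32$ for any eigenvalue. By symmetry it suffices to exclude $\lambda=\lambda_r-ik^2$ with $\lambda_r>0$ and $k$ large. Put

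$$\mathcal F=\operatorname{Im}\bar aa'-\operatorname{Im}\bar bb'-\operatorname{Re}\bar bb'.$$

On $[0,y)$ we have $\gamma\ge1$, so

$$\mathcal F'\le-|a|^2-(k^2-\mu)|b|^2+3\mu|a||b|\le0.$$

Since $\mathcal F(0)=0$, it follows that $\mathcal F(y)\le0$.

On $x\ge y$, the vector $W=(\tilde a,\tilde b,\tilde a'/k,\tilde b'/k)$ solves $W'=(kM+R)W$. Here $M$ is constant and $\|R\|_{L^1}\le C/k$. As $k\to\infty$, $M$ tends to the matrix of the system $a''=-a$, $b''=b$, whose eigenvalues $\pm i,\pm1$ are simple. The decaying exponents are close to $ik$ and $-k$, as their sum $-\zeta$ at $j=0$ shows.

Let $\Pi_\mp$ project onto the decaying and growing modes of $M$. These projections and the corresponding decaying exponentials are uniformly bounded. A bounded solution satisfies

$$W(x)=e^{kM(x-y)}\Pi_-W(y)+\int_y^xe^{kM(x-t)}\Pi_-RW\,dt-\int_x^\infty e^{kM(x-t)}\Pi_+RW\,dt.$$

Hence $\sup|W|\le C|W(y)|$ and $|\Pi_+W(y)|\le C|W(y)|/k$. So at $y$ we have $a'=ika$ and $b'=-kb$, up to errors small compared with $k(|a|+|b|)$. Then $\mathcal F(y)>0$ unless the solution is zero. Thus all unstable eigenvalues lie in a disk $|\lambda|\le R_0$ independent of $\Gamma$.

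*Step 2: matching at the wall.* For $|\lambda|\le R_0+1$, Lemma 2 applies to (11) and gives matrix solutions $Y_N,Y_D$. At $x_+$, the solutions of parity $s$ are characterized by

$$\binom ab=Z_s\binom{a'}{b'},\qquad Z_s=Y_s(Y_s')^{-1}.$$

The matrix $Z_s$ is analytic in $\lambda$ and tends to zero uniformly.

Let $\tilde Y$ be the even matrix solution with $Q$ replaced by $Q^T$. The Wronskian $\tilde Y^TY_s'-\tilde Y'^TY_s$ is constant, equal to $0$ for $s=N$ and to $I$ for $s=D$. Lemma 2 and (9) therefore give

$$Z_N-Z_D=(\tilde Y'^T)^{-1}(Y_D')^{-1}=\operatorname{diag}(\Omega^{-1},\bar\Omega^{-1})+o(|\Omega|^{-1}). \tag{16}$$

The error here is small relative to the exponentially small leading term.

For $\xi\ge0$ we use the Evans function method. The plane of decaying solutions of the constant system extends analytically in $(\lambda,j)$ near each point $(\lambda_0,0)$ with $\operatorname{Re}\lambda_0\ge0$. For $\lambda_0\ne0$ this holds because the two factors of (15) are coprime.

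Near $\lambda_0=0$, the root close to $-\sqrt2$ is simple. Substituting $\nu=\lambda\omega$ in (15) shows that the slow root

$$\nu_1=-\frac{\lambda}{\sqrt2-2j}+O(\lambda^3)$$

is analytic as well. So are the eigenvectors, which are given by $\tilde b/\tilde a=\nu^2-2ij\nu-1+i\lambda$.

We use the conjugation and convergence lemmas [12,13] in the following form. Suppose a system $W'=\mathcal A(\xi,\lambda)W$, analytic in $\lambda$, has $\mathcal A-\mathcal A_\infty(\lambda)=O(e^{-c\xi})$. Near any $\lambda_0$ there is an invertible change of variables $I+O(e^{-c'\xi})$, analytic in $\lambda$, that reduces it to the constant system. This change depends continuously on $\mathcal A_\infty$, and on $\mathcal A-\mathcal A_\infty$ in an exponentially weighted supremum norm.

Theorem 2 gives convergence of our coefficients in such a norm. We obtain, locally in $\lambda$, an analytic plane of solutions of (11). It consists of the decaying solutions when $\lambda_r>0$, and it converges to the corresponding plane for $\psi=\tanh(\xi/\sqrt2)$.

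Let the $2\times2$ matrices $B,B'$ contain the values and derivatives at $x_+$ of an analytic basis of this plane. The unstable eigenvalues of parity $s$ are then the zeros with $\lambda_r>0$ of

$$E_s(\lambda)=\det(B-Z_sB').$$

*Step 3: the limit problem.* Put $a=p+iq$, $b=p-iq$ and $T=\tanh(\xi/\sqrt2)$. The limit of (11) is

$$\lambda p=-q''+(T^2-1)q,\qquad\lambda q=p''-(3T^2-1)p.$$

When $\lambda^2=\nu^2(2-\nu^2)$, substitution verifies the known dark-soliton modes [14]

$$q=e^{\nu\xi}(\nu-\sqrt2\,T),\qquad p=-(\nu/\lambda)\,q'.$$

At $\xi=0$ they have

$$(p,q)=\big(\nu(1-\nu^2)/\lambda,\ \nu\big),\qquad(p',q')=(\lambda,\ \nu^2-1).$$

Take $\nu=\nu_1,\nu_2$. Since $\nu_1\nu_2=\lambda$, the determinant of the values is $\nu_2^2-\nu_1^2=\zeta(\nu_1-\nu_2)$. Replace one solution by the divided difference of the two, which also covers the double root at $\lambda=1$. The determinant then becomes $\pm\zeta\ne0$. So for $\lambda_r\ge0$ and $\lambda\neq0$, the limit of $E_s$ does not vanish.

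Near $\lambda=0$, multiply the second solution by $\lambda$ to obtain an analytic basis. In $(p,q)$ coordinates,

$$\det B=2\lambda+O(\lambda^2),\qquad B(0)=\begin{pmatrix}-1/\sqrt2&\sqrt2\\0&0\end{pmatrix},\qquad B'(0)=\begin{pmatrix}0&0\\-1&0\end{pmatrix}. \tag{17}$$

For finite $\Gamma$ we choose bases converging to this one. By compactness and Hurwitz's theorem, each $E_s$ has exactly one zero in a small fixed disk about $0$. This zero is simple and tends to $0$. There are no other zeros with $\lambda_r\ge0$ and $|\lambda|\le R_0$.

*Step 4: the small eigenvalue.* At $\lambda=0$, the root $\nu=0$ of (15) is double and has only one eigenvector. So the continued plane is exactly the space of solutions bounded on $\xi\ge0$. It contains the gauge mode $(i\psi,-i\bar\psi)$, which has the parity of the flow. In that sector the zero is therefore $\lambda=0$ itself, and there is no instability.

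Let $\lambda_*$ be the zero in the opposite sector, and put $\Delta=Z_{\rm opp}-Z_{\rm same}$ at $\lambda=0$. For the limiting matrices (17), $\det(B-ZB')=-\sqrt2\,Z_{qq}$. The determinant is a polynomial in the entries of $B,B',Z$, so its gradient in $Z$ converges too. Consequently

$$E_{\rm opp}(0)=E_{\rm opp}(0)-E_{\rm same}(0)=-\sqrt2\,\Delta_{qq}+o(\|\Delta\|).$$

On the other hand, (17) gives $E_{\rm opp}(0)=-(2+o(1))\lambda_*$.

The $qq$ entry of $\operatorname{diag}(\Omega^{-1},\bar\Omega^{-1})$ is $\operatorname{Re}\Omega^{-1}$, which equals $-\sin\Theta/|\Omega|$ by (12). Using (16), we find

$$\lambda_*=\frac{\pm\sin\Theta+o(1)}{\sqrt2\,|\Omega|},$$

with the upper sign for symmetric flows. If $\operatorname{Re}\lambda_*\le0$, the flow is stable. If $\operatorname{Re}\lambda_*>0$, then $\lambda_*$ is its only unstable eigenvalue, and it is real by the conjugation symmetry. ∎

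For a rectangular defect of half-width $\ell$ we have $\Omega=\frac12\sqrt z\sinh(2\ell\sqrt z)$ with $z=-i\Gamma$. Hence

$$\lambda_*=\pm2\sqrt{2/\Gamma}\;e^{-\ell\sqrt{2\Gamma}}\Big[\sin\big(\ell\sqrt{2\Gamma}-\tfrac\pi4\big)+o(1)\Big].$$

For the profile of [3], $\Theta\sim\frac23\ell\sqrt{2\Gamma}$. For any family $f(x/\ell)$, the phase $\Theta$ depends only on $\Gamma\ell^2$. This fits the alternation with the width seen numerically in [3], and shows that changing the strength has the same effect.

So far the defect has been steep. We now show that steepness is necessary and describe what happens without it.

**Theorem 4.**

*(a) One can choose a flow for each large $\Gamma$ with $j\to0$ if and only if $f$ is steep.*

*(b) If $f(x+s)\ge e^{-\kappa s}f(x)$ for all $x,s\ge0$, then for large $\Gamma$ every flow has $j\ge c/\sqrt{1+\kappa^2}$, with an absolute constant $c$.*

*(c) If $f>0$ and $f(x)/\int_x^\infty f\to0$, then $j\to1/\sqrt2$ along any sequence of flows with $\Gamma\to\infty$.*

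*The necessity in (a), and parts (b) and (c), also hold for all bounded solutions with $J\to j\le1/\sqrt2$ that obey (5).*

*Proof.* Sufficiency in (a) follows from Theorems 1 and 2. For the rest we may assume $f>0$ everywhere.

Fix $d>0$. Test the inequality $n''\ge2H-6n$ against a smooth nonnegative bump supported in $[x,x+d]$. This gives

$$\int_x^{x+d}n\ge\frac{c\,d\,H(x)}{1+d^{-2}}.$$

Sum over consecutive intervals starting at $X$, using $j=\int\gamma n$ and the monotonicity of $\gamma$ and $H$. We obtain

$$H(X)\,\eta(X+d)\le C(1+d^{-2})\,j.$$

For large $\Gamma$ this forces $H(0)<\frac14$, so we can choose $X$ with $H(X)=\frac14$. Also $H_\infty-H(X)\le2j\,\eta(X)$ and $H_\infty\ge\frac12$. Thus

$$\eta(X)\ge\frac1{8j},\qquad\eta(X+d)\le C(1+d^{-2})\,j. \tag{18}$$

Under the hypothesis of (b), $\eta(X+1/\kappa)\ge\eta(X)/e$. Taking $d=1/\kappa$ in (18) proves (b).

For (a), write $F(x)=\int_x^\infty f$. Given a large $x$, take $\Gamma=1/F(x)$, so that $\eta(x)=1$. If $j\to0$, then (18) gives $X<x$, and hence

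$$F(x+d)/F(x)\le\eta(X+d)\to0.$$

This holds for every $d>0$. By monotonicity,

$$\frac{f(x+2d)}{f(x)}\le\frac{F(x+d)}{F(x)-F(x+d)}\to0.$$

So $f$ is steep.

For (c), use the variable $\tau=-\eta(x)$, in which $J_\tau=n$ and $H_\tau=2J$. Along a subsequence, $j$ converges, $J$ and $H$ converge locally uniformly on $(-\infty,0]$, and $n$ converges weak-$*$ to some $\bar n$.

Take $0\le\chi\in C_c^\infty(-L,0)$, and define $x_L$ by $\eta(x_L)=L$. Then $x_L\to\infty$. Since $|n'|\le3$ and $\gamma$ is monotone,

$$\Big|\int\chi\,n''\,d\tau\Big|=\Big|\int n'\,d(\chi\gamma)\Big|\le C_\chi\gamma(x_L)=C_\chi L\,\frac{f(x_L)}{F(x_L)}\to0.$$

By (4) and weak lower semicontinuity, the limit satisfies $2H-4\mu\bar n+3\bar n^2\le0$. Hence $\bar n\ge n_-(H)$. Since $\int\bar n\,d\tau\le j$, the monotone function $H$ tends to $0$ as $\tau\to-\infty$. Therefore

$$j^2\ge\int2J\bar n\,d\tau\ge\int_0^{H_\infty}n_-(H)\,dH=\frac{(1+4j^2)^2(2-j^2)}{27}=j^2+\frac2{27}(1-2j^2)^3.$$

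Here we used that $n_-^2(\mu-n_-)$ is a primitive of $n_-(H)$. Since $j^2\le\frac12$, the limit is $j=1/\sqrt2$. ∎

Part (b) covers the $\operatorname{sech}^2$ defect discussed in [3], whose current cannot be driven to zero by strong loss. Part (c) covers integrable power laws and stretched exponentials. Decay faster than every exponential is not by itself sufficient in (a): a staircase with infinitely many steps of equal width is never steep, however fast it falls. The criterion concerns complete suppression of the current. It does not exclude a finite overshoot of $j(\Gamma)$ for other defects.

We close with the implications for experiments. At strong loss the current probes only the edge of the absorber. For a Gaussian beam it decays merely as $(\ln\Gamma)^{-1/2}$, so a sharp edge makes the MZE much easier to resolve.

Stability, in contrast, depends on the whole defect through $\Theta$. The growth rate (14) is exponentially small in $\sqrt\Gamma$, and the unstable mode extends over a distance of about $\sqrt2/\lambda$. It can therefore be missed in a short waveguide or a finite computational domain. Our stability statements are spectral and asymptotic in $\Gamma$. We do not claim nonlinear stability or uniqueness of the flows.

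In summary, the stationary current is completely suppressed by strong dissipation exactly when the defect is steep. It is then asymptotic to half the absorptive part of the linear scattering length. Exponential tails keep the current away from zero, and heavy tails drive it to the sonic value. In the Zeno regime the phase of the tunneling amplitude through the defect decides which symmetry class is stable. This phase grows without bound, so the two classes exchange stability infinitely often.
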